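\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\tend}{t_{\mathrm{end}}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ie}{\mathcal{I}_\eps}
\newcommand{\ut}{\widetilde{u}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}

\title{A short proof of the improved error bounds for envelope approximations
of high-frequency waves in nonlinear dispersive media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
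\maketitle

\begin{abstract}
\noindent
Wave packets of wavelength $\Ord(\eps)$ in nonlinear dispersive media are described by
semilinear Friedrichs systems, and diffractive effects become visible at times of order
$1/\eps$. Baumstark and Jahnke proved that on this time scale the slowly varying envelope
approximation has an error of $\Ord(\eps^2)$, and that including the third harmonic reduces
the error to $\Ord(\eps^3)$. We give a short, self-contained proof of both theorems under the
same regularity and non-resonance conditions. The idea is to estimate the first derivatives of
the third harmonic instead of the harmonic itself. Every oscillatory integral can then be
handled by one identity, based on a Sylvester equation with constant coefficients.
No frequency-dependent eigendecomposition is used, so the hypotheses on it can be dropped.
In addition, the third-order bound is obtained without shortening the time interval.
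\end{abstract}

% ------------------------------------------------------------------
\section{Introduction}
% ------------------------------------------------------------------

Light in a Kerr medium, like many other high-frequency waves, is governed by a semilinear
Friedrichs system
\begin{subequations}\label{pde}
\begin{align}
\pt u+A(\partial)u+\frac1\eps Eu&=\eps T(u,u,u),
&& t\in(0,\tend/\eps],\ x\in\R^d, \label{pde.a}\\
u(0,x)&=p(x)\ee^{\ii\kappa\cdot x/\eps}+c.c.
\end{align}
\end{subequations}
Here $\eps\in(0,1]$, $\kappa\in\R^d\setminus\{0\}$, and
$A(\partial)=\sum_{\ell=1}^dA_\ell\partial_\ell$ with symmetric $A_\ell\in\R^{n\times n}$.
The matrix $E\in\R^{n\times n}$ is skew-symmetric, and $T\colon(\R^n)^3\to\R^n$ is a trilinear
map, which we extend complex-trilinearly to $(\IC^n)^3$. The solution oscillates with
frequency $\Ord(1/\eps)$ in space and time, which makes a direct simulation very expensive.
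One therefore factors out the carrier wave and computes only envelopes.

To this end, let $A(k)=\sum_\ell k_\ell A_\ell$, fix an eigenvalue $\omega$ of
$A(\kappa)-\ii E$, and put
\[
L_j=-j\omega I+A(j\kappa)-\ii E,\qquad
e_j(t,x)=\ee^{\ii j(\kappa\cdot x-\omega t)/\eps},\qquad j\in\mathbb{Z}.
\]
All $L_j$ are Hermitian, and $L_1$ is singular. The following condition is in force throughout
the paper. The Wiener spaces $W^\sigma$ are recalled in Section~\ref{sec.setting}.

\begin{Assumption}[Polarization]\label{ass.pol}
We have $p=p_0+\eps p_1$ and $L_1p_0=0$, where $p_0,p_1\in W^\sigma$ for an integer
$\sigma\ge2$.
\end{Assumption}

For odd $m\ge1$, the approximation with harmonics up to order $m$ is
\begin{equation}\label{ansatz}
\ut^{(m)}=\sum_{j=1,3,\dots,m}e_ju_j+c.c.,
\end{equation}
where the envelopes $u_1,u_3,\dots,u_m$ solve
\begin{subequations}\label{env}
\begin{gather}
\pt u_j+\frac\ii\eps L_ju_j+A(\partial)u_j=\eps N_j,\qquad
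N_j=\sum_{j_1+j_2+j_3=j}T(u_{j_1},u_{j_2},u_{j_3}), \label{env.a}\\
u_1(0)=p,\qquad u_j(0)=0\quad\text{for }j>1.
\end{gather}
\end{subequations}
In the sum, $j_1,j_2,j_3\in\{\pm1,\pm3,\dots,\pm m\}$ and $u_{-j}=\overline{u_j}$.
We define $N_j$ by this formula for every odd $j$. The terms $N_j$ with $m<|j|\le3m$ are the
higher harmonics which \eqref{env} neglects. The case $m=1$ is the
\emph{slowly varying envelope approximation} (SVEA).

Colin and Lannes \cite{CL} bounded the error of the SVEA by $C\eps$, and Baumstark and Jahnke
\cite{BJ23} bounded the error of $\ut^{(3)}$ by $C\eps^2$. In
\cite[Theorems~4.3 and~5.7]{BJ} the latter authors gained one order in each case. Under
non-resonance conditions they proved
\begin{align}
\sup_{t\in[0,\tend/\eps]}\|u(t)-\ut^{(1)}(t)\|_{W}&\le C\eps^2\qquad\text{if }\sigma=2,
\label{goal1}\\
\sup_{t\in[0,t_\star/\eps]}\|u(t)-\ut^{(3)}(t)\|_{W}&\le C\eps^3\qquad\text{if }\sigma=3,
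\label{goal3}
\end{align}
with some $t_\star\in(0,\tend]$. Their proof diagonalizes $L_j+\eps A(k)$ for every frequency
$k$ and splits $u_1$ into a slow part and a small oscillatory part. It establishes a hierarchy
of bounds for both parts and then estimates their trilinear interactions case by case in
Fourier space.

The purpose of this paper is to prove \eqref{goal1} and \eqref{goal3} without any of these
steps. The key quantity is the third harmonic $w$ generated by $u_1$, that is, the solution of
\[
\pt w+\frac\ii\eps L_3w+A(\partial)w=\eps T(u_1,u_1,u_1),\qquad w(0)=0.
\]
If $L_3$ is invertible, this equation shows that $w=\Ord(\eps^2)$ as soon as the first
derivatives of $w$ are $\Ord(\eps)$. The derivatives are easier to estimate than $w$. Their
source term is \emph{linear} in a derivative of $u_1$, with a slowly varying coefficient, and
for such a source one factor of $\eps$ is gained by solving a matrix equation. The same matrix
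equation also disposes of the fifth harmonic when $m=3$.

We keep the regularity and the non-resonance conditions of \cite{BJ}. We do not need its
Assumption~2.3 (smooth eigendecomposition of $A(k)-\ii E$, Lipschitz continuous eigenvalues,
and a spectral gap uniform in $k$), and $\ker L_1$ may have any dimension. Moreover, we obtain
\eqref{goal3} with $t_\star=\tend$.

The individual tools are classical, and our contribution is the way they are combined.
Propagating a bound for the time derivative of prepared data is the bounded derivative
principle of Kreiss \cite{Kr}; see also \cite{BK}. The matrix equation is a simple instance of
the homological equation of normal form theory, cf.~\cite{Sh}. The reduction of the error to
the residual by Gronwall's lemma is standard for cubic nonlinearities \cite{KSM} and is also
the starting point in \cite{BJ23,BJ}. The Wiener algebra setting and the corrector
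$(\ii L_3)^{-1}T(u_1,u_1,u_1)$ are taken from \cite{CL}, where the corrector is formed with
the slow part of $u_1$.

Several related papers concern other approximations or other data. Modulated Fourier expansions
for nonlinearly polarized data, where $p_1$ depends on $p_0$, are constructed in \cite{BJL}.
Jahnke and M\"odl \cite{JM} prove a second-order bound for a modified SVEA and combine it with
a time integrator. Logioti, Meng, and Schneider \cite{LMS} justify higher-order nonlinear
Schr\"odinger approximations and also treat quadratic terms and non-polarized data.

Section~\ref{sec.setting} collects standard facts, and Section~\ref{sec.core} contains the
core of the argument. The bounds \eqref{goal1} and \eqref{goal3} are deduced in
Sections~\ref{sec.m1} and~\ref{sec.m3}. In Section~\ref{sec.discussion} we show that the method
also explains the fourth-order convergence observed numerically in \cite{BJ}.

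\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $y+c.c.$ for
$y+\overline y$. We set $\partial_0=\pt$. The index $\mu$ always runs through $0,\dots,d$, and
$\ell$ through $1,\dots,d$. Constants $C$ may depend on $\tend$ and the data of the problem,
but never on $\eps\in(0,1]$ or on $t\in\Ie:=[0,\tend/\eps]$.

% ------------------------------------------------------------------
\section{Analytical setting}\label{sec.setting}
% ------------------------------------------------------------------

\paragraph{Wiener algebra.}
For an integer $s\ge0$, let $W^s$ be the space of scalar-, vector- or matrix-valued functions
on $\R^d$ whose Fourier transform satisfies
\[
\|y\|_s=\int_{\R^d}(1+|k|)^s\,|\widehat y(k)|\dd k<\infty.
\]
This norm is equivalent to the one in \cite{BJ}. The space $W=W^0$ is continuously embedded in
$L^\infty$. Complex conjugation is an isometry of $W^s$, and multiplication by $e_j(t,\cdot)$
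is an isometry of $W$. Young's inequality and
$(1+|k+k'|)^s\le2^s(1+|k|)^s+2^s(1+|k'|)^s$ give
\begin{equation}\label{product}
\|yz\|_s\le C\big(\|y\|_s\|z\|_0+\|y\|_0\|z\|_s\big).
\end{equation}
All estimates for $T$ below follow by applying \eqref{product} twice to the components.

\paragraph{Linear evolution equations.}
Let $S_j(t)$ be the Fourier multiplier with symbol $\exp(-\ii t(L_j/\eps+A(k)))$. The symbol is
unitary, so $S_j$ is a strongly continuous group of isometries of every $W^s$. We define
\[
D_j=\pt+\frac\ii\eps L_j+A(\partial),\qquad
(K_jF)(t)=\eps\int_0^tS_j(t-\tau)F(\tau)\dd\tau.
\]
If $y_0\in W^{s+1}$ and $F\in C(\Ie,W^{s+1})$, then $y=S_jy_0+K_jF$ belongs to
$C(\Ie,W^{s+1})\cap C^1(\Ie,W^s)$ and solves $D_jy=\eps F$. Conversely, every
$y\in C(\Ie,W^1)\cap C^1(\Ie,W)$ satisfies Duhamel's formula
\begin{equation}\label{duhamel}
y=S_j\,y(0)+\eps^{-1}K_jD_jy.
\end{equation}
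Since $\ii L_0=E$, the left-hand side of \eqref{pde.a} is $D_0u$. The product rule gives
\begin{equation}\label{shift}
D_0(e_jy)=e_jD_jy.
\end{equation}

\paragraph{Orders of magnitude.}
For an $\eps$-dependent function $y$ we write $y=\Ord_s(\eps^q)$ if $y\in C(\Ie,W^s)$ and
$\|y(t)\|_s\le C\eps^q$. In products the exponents $q$ add, and a spatial derivative lowers $s$
by one. Because $\eps t\le\tend$, we have
\begin{equation}\label{trivial}
F=\Ord_s(\eps^q)\quad\Longrightarrow\quad K_jF=\Ord_s(\eps^q).
\end{equation}
For the same reason, Gronwall's lemma for $y\in C(\Ie,W^s)$ takes the form
\begin{equation}\label{gronwall}
\|y(t)\|_s\le C\eps^q+C\eps\int_0^t\|y(\tau)\|_s\dd\tau\ \text{ on }\Ie
\quad\Longrightarrow\quad y=\Ord_s(\eps^q).
\end{equation}

\paragraph{Local well-posedness.}
Mild solutions of \eqref{pde} and \eqref{env} are defined by
\begin{equation}\label{mild}
u=S_0\,u(0)+K_0T(u,u,u),\qquad u_j=S_j\,u_j(0)+K_jN_j.
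\end{equation}
The initial data are bounded in $W$ uniformly in $\eps$, the nonlinearities are Lipschitz
continuous on bounded sets, and $K_j$ has norm at most $\tend$ on $C(\Ie,W)$. Banach's
fixed-point theorem therefore provides a $\tend>0$, independent of $\eps$, such that both
problems have unique mild solutions with
\begin{equation}\label{exist}
u=\Ord_0(1),\qquad U:=(u_1,u_3,\dots,u_m)=\Ord_0(1).
\end{equation}
From now on, $\tend$ is \emph{any} number for which \eqref{exist} holds. It need not be small.

% ------------------------------------------------------------------
\section{Why the envelopes are slow and the third harmonic is small}\label{sec.core}
% ------------------------------------------------------------------

For a constant Hermitian matrix $M$ and $v\in C^1(\Ie,W^s)$ we write
\[
v\in\V_s(M)\qquad\text{if}\qquad
v=\Ord_{s+1}(1)\quad\text{and}\quad\Big(\pt+\frac\ii\eps M\Big)v=\Ord_s(1).
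\]
Such a function oscillates, to leading order, with the eigenfrequencies of $M/\eps$. In
particular, $\V_s(0)$ consists of functions with bounded first derivatives, which we call
\emph{slow}. This class is closed under products, and we also use it for matrix-valued
functions. Note that $\V_{s+1}(M)\subset\V_s(M)$.

The first lemma states that $u_j$ is slow, and that its derivatives oscillate with the
frequencies of $L_j/\eps$.

\begin{Lemma}\label{lem.slow}
For $j=1,3,\dots,m$ and $\mu=0,\dots,d$ we have
\[
u_j\in\V_{\sigma-1}(0)\qquad\text{and}\qquad\partial_\mu u_j\in\V_{\sigma-2}(L_j).
\]
\end{Lemma}

\begin{proof}
The fixed-point argument also works in $W^\sigma$, so $U$ remains continuous in $W^\sigma$ as
long as $\|U\|_\sigma$ stays bounded. By \eqref{product} and \eqref{exist},
$\|N_j\|_\sigma\le C\|U\|_0^2\|U\|_\sigma\le C\|U\|_\sigma$. Hence \eqref{mild} and Gronwall's
lemma exclude blow-up and give $U=\Ord_\sigma(1)$.

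It follows that $U\in C^1(\Ie,W^{\sigma-1})$, and then \eqref{env.a} shows that
$\pt U\in C^1(\Ie,W^{\sigma-2})$. We may thus differentiate \eqref{env.a} and obtain
\begin{equation}\label{diff}
D_j\partial_\mu u_j=\eps\,\partial_\mu N_j,\qquad
\|\partial_\mu N_j\|_{\sigma-1}\le C\|\partial_\mu U\|_{\sigma-1}.
\end{equation}
The initial value of the time derivative is
\[
\pt u_j(0)=-\frac\ii\eps L_ju_j(0)-A(\partial)u_j(0)+\eps N_j(0).
\]
The first term on the right vanishes for $j>1$, and for $j=1$ it equals $-\ii L_1p_1$ by
Assumption~\ref{ass.pol}. Hence $\|\pt U(0)\|_{\sigma-1}\le C$. Now \eqref{diff},
\eqref{duhamel} and \eqref{gronwall} yield $\pt U=\Ord_{\sigma-1}(1)$, which proves the first
assertion. The second follows because $\partial_\mu u_j=\Ord_{\sigma-1}(1)$ and, by
\eqref{diff},
\[
\Big(\pt+\frac\ii\eps L_j\Big)\partial_\mu u_j
=\eps\,\partial_\mu N_j-A(\partial)\partial_\mu u_j=\Ord_{\sigma-2}(1).\qedhere
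\]
\end{proof}

The next lemma improves \eqref{trivial} by a factor of $\eps$ for non-resonant sources. It is
the only estimate for oscillatory integrals that we need.

\begin{Lemma}\label{lem.osc}
Let $M\in\IC^{n'\times n'}$ be Hermitian and have no eigenvalue in common with $L_j$. If
$v\in\V_s(M)$, and if $B\in\V_s(0)$ takes values in $\IC^{n\times n'}$, then
\[
K_j(Bv)=\Ord_s(\eps).
\]
\end{Lemma}

\begin{proof}
In eigenbases of $L_j$ and $M$, the linear map $X\mapsto L_jX-XM$ multiplies each entry of $X$
by the difference of an eigenvalue of $L_j$ and an eigenvalue of $M$. It is therefore
invertible, and the Sylvester equation
\[
\ii\big(L_jX(t,x)-X(t,x)M\big)=B(t,x)
\]
has a unique solution. The entries of $X$ are fixed linear combinations of those of $B$, so
$X\in\V_s(0)$. By the product rule, $D_j(Xv)=\eps^{-1}Bv+\rho$ with
\begin{equation}\label{rho}
\rho=(\pt X)v+X\Big(\pt+\frac\ii\eps M\Big)v+A(\partial)(Xv)=\Ord_s(1).
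\end{equation}
Duhamel's formula \eqref{duhamel} for $y=Xv$ now reads
\begin{equation}\label{identity}
K_j(Bv)=\eps^2\big(Xv-S_j\,(Xv)(0)\big)-\eps K_j\rho,
\end{equation}
and the right-hand side is $\Ord_s(\eps)$ by \eqref{trivial}.
\end{proof}

In the rest of the paper, the vector $f$ and the matrix $B$ are given by
\begin{equation}\label{fB}
f=T(u_1,u_1,u_1),\qquad By=T(y,u_1,u_1)+T(u_1,y,u_1)+T(u_1,u_1,y)\quad(y\in\IC^n).
\end{equation}
Both belong to $\V_{\sigma-1}(0)$ by Lemma~\ref{lem.slow}. To estimate the third harmonic
$K_3f$ we impose Assumption~4.1 of \cite{BJ}.

\begin{Assumption}[Non-resonance condition]\label{ass.3}
$L_3$ is invertible, and no eigenvalue of $L_3$ is an eigenvalue of $L_1$.
\end{Assumption}

\begin{Proposition}\label{prop.third}
Under Assumption~\ref{ass.3} we have $K_3f=\Ord_{\sigma-2}(\eps^2)$ for every odd $m$.
\end{Proposition}

\begin{proof}
Let $w=K_3f$, that is, $w(t)=\eps\int_0^tS_3(\tau)f(t-\tau)\dd\tau$. Since
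$\partial_\mu f=B\,\partial_\mu u_1$, differentiation gives
\[
\pt w=K_3(B\,\pt u_1)+\eps S_3\,f(0),\qquad
\partial_\ell w=K_3(B\,\partial_\ell u_1).
\]
By Lemma~\ref{lem.slow} we can apply Lemma~\ref{lem.osc} with $M=L_1$, $v=\partial_\mu u_1$ and
$s=\sigma-2$. Hence $\partial_\mu w=\Ord_{\sigma-2}(\eps)$ for $\mu=0,\dots,d$. Solving
$D_3w=\eps f$ for the undifferentiated term, we find
\[
w=\eps(\ii L_3)^{-1}\big(\eps f-\pt w-A(\partial)w\big)=\Ord_{\sigma-2}(\eps^2).\qedhere
\]
\end{proof}

% ------------------------------------------------------------------
\section{Error analysis for the slowly varying envelope approximation}\label{sec.m1}
% ------------------------------------------------------------------

For every $m$, the error is controlled by the response to the neglected harmonics.

\begin{Lemma}\label{lem.stab}
If $K_jN_j=\Ord_0(\eps^q)$ for all odd $j$ with $m<j\le3m$, then
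$u-\ut^{(m)}=\Ord_0(\eps^q)$.
\end{Lemma}

\begin{proof}
Write $\ut=\ut^{(m)}$ and put
\[
h=\sum_{j=m+2,m+4,\dots,3m}e_jK_jN_j+c.c.=\Ord_0(\eps^q).
\]
The operator $D_0$ has real coefficients, and $N_{-j}=\overline{N_j}$. Thus \eqref{shift} and
\eqref{env.a} imply
\[
D_0(\ut+h)=\eps\sum_{j=1,3,\dots,3m}e_jN_j+c.c.=\eps T(\ut,\ut,\ut),
\qquad(\ut+h)(0)=u(0).
\]
We apply \eqref{duhamel} to $\ut+h$ and subtract the result from \eqref{mild}. This gives
\[
u-\ut=h+K_0\big(T(u,u,u)-T(\ut,\ut,\ut)\big).
\]
By trilinearity and \eqref{exist}, $\|T(u,u,u)-T(\ut,\ut,\ut)\|_0\le C\|u-\ut\|_0$, so
\eqref{gronwall} applies.
\end{proof}

\begin{Theorem}[Error bound for the SVEA]\label{thm.1}
Let $m=1$, and let Assumption~\ref{ass.pol} with $\sigma=2$ and Assumption~\ref{ass.3} hold.
Then
\[
\sup_{t\in[0,\tend/\eps]}\|u(t)-\ut^{(1)}(t)\|_W\le C\eps^2
\qquad\text{for all }\eps\in(0,1],
\]
and the same bound holds in $L^\infty$.
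\end{Theorem}

\begin{proof}
For $m=1$ the only index in Lemma~\ref{lem.stab} is $j=3$, and $N_3=f$. By
Proposition~\ref{prop.third} the lemma applies with $q=2$. The embedding
$W\hookrightarrow L^\infty$ gives the last claim.
\end{proof}

% ------------------------------------------------------------------
\section{Error analysis for \texorpdfstring{\boldmath$m=3$}{m=3}}\label{sec.m3}
% ------------------------------------------------------------------

Now let $u_1,u_3$ solve \eqref{env} with $m=3$. The results of Section~\ref{sec.core} were
proved for all odd $m$ and remain available.

\subsection{Structure of the envelope \texorpdfstring{$u_3$}{u3}}

The envelope $u_3$ is of size $\eps^2$. It consists of a slow part and a part which oscillates
with the frequencies of $L_3/\eps$.

\begin{Proposition}\label{prop.u3}
Let $\sigma\ge3$ and let Assumption~\ref{ass.3} hold. Then
\[
u_3=\eps^2(g+r)\qquad\text{with}\qquad
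g=(\ii L_3)^{-1}f\in\V_{\sigma-1}(0),\qquad r\in\V_{\sigma-3}(L_3).
\]
\end{Proposition}

\begin{proof}
Every term of $N_3-f$ contains a factor $u_{\pm3}$. Since $U=\Ord_\sigma(1)$, it follows that
$\|N_3-f\|_{\sigma-2}\le C\|u_3\|_{\sigma-2}$. Applying Proposition~\ref{prop.third} and
\eqref{gronwall} to
\[
u_3=K_3f+K_3(N_3-f)
\]
gives $u_3=\Ord_{\sigma-2}(\eps^2)$, and hence also $N_3-f=\Ord_{\sigma-2}(\eps^2)$. Like $f$,
the function $g$ lies in $\V_{\sigma-1}(0)$. Therefore $r:=\eps^{-2}u_3-g=\Ord_{\sigma-2}(1)$,
and \eqref{env.a} yields
\begin{equation}\label{eq.r}
D_3r=\eps^{-1}(N_3-f)-\big(\pt+A(\partial)\big)g=\Ord_{\sigma-2}(1).
\end{equation}
As $A(\partial)r=\Ord_{\sigma-3}(1)$, we conclude that $r\in\V_{\sigma-3}(L_3)$.
\end{proof}

\subsection{Third-order error bound}

For the fifth harmonic we impose Assumption~5.6 of \cite{BJ}.

\begin{Assumption}[Non-resonance condition]\label{ass.5}
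$L_5$ is invertible, and no eigenvalue of $L_5$ is an eigenvalue of $L_3$.
\end{Assumption}

\begin{Theorem}[Error bound for $m=3$]\label{thm.3}
Let $m=3$, and let Assumption~\ref{ass.pol} with $\sigma=3$ and Assumptions~\ref{ass.3}
and~\ref{ass.5} hold. Then
\[
\sup_{t\in[0,\tend/\eps]}\|u(t)-\ut^{(3)}(t)\|_W\le C\eps^3
\qquad\text{for all }\eps\in(0,1],
\]
and the same bound holds in $L^\infty$.
\end{Theorem}

\begin{proof}
The permutations of $(j_1,j_2,j_3)=(3,1,1)$ contribute $Bu_3$ to $N_5$. All other terms of
$N_5$, $N_7$ and $N_9$ contain at least two factors $u_3$, so they are $\Ord_0(\eps^4)$ by
Proposition~\ref{prop.u3}. By \eqref{trivial}, $K_7N_7$ and $K_9N_9$ are $\Ord_0(\eps^4)$, and
\begin{equation}\label{fifth}
K_5N_5=\eps^2K_5(Bg)+\eps^2K_5(Br)+\Ord_0(\eps^4).
\end{equation}
Assumption~\ref{ass.5} allows us to apply Lemma~\ref{lem.osc} with $j=5$ and $s=0$, once with
$(v,M)=(g,0)$ and once with $(v,M)=(r,L_3)$. Hence $K_5N_5=\Ord_0(\eps^3)$.
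Lemma~\ref{lem.stab} with $q=3$ and the embedding $W\hookrightarrow L^\infty$ finish the proof.
\end{proof}

\subsection{Discussion: fourth order for the Klein--Gordon system}\label{sec.discussion}

Both main theorems are now proved, and we close with a by-product. For the one-dimensional
Klein--Gordon system, Baumstark and Jahnke observed numerically that the error of $\ut^{(3)}$
is $\Ord(\eps^4)$. They conjectured that this rate can be proved in that case, and they
identified resonances between three eigenvalues as an obstruction for other systems
\cite[Section~5.3]{BJ}. A second application of Lemma~\ref{lem.osc} gives a sufficient
condition for this rate.

\begin{Proposition}\label{prop.four}
Let the hypotheses of Theorem~\ref{thm.3} hold with $\sigma=4$. Suppose also that neither
$\lambda$ nor $\lambda+\lambda'$ is an eigenvalue of $L_5$ whenever $\lambda$ is an eigenvalue
of $L_1$ and $\lambda'$ is an eigenvalue of $L_3$. Then $u-\ut^{(3)}=\Ord_0(\eps^4)$.
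\end{Proposition}

\begin{proof}
In view of the previous proof and \eqref{identity}, it suffices to show that
$K_5\rho=\Ord_0(\eps)$ for the remainders \eqref{rho} belonging to $(v,M)=(g,0)$ and
$(v,M)=(r,L_3)$. The entries of $X$ and $g$ are fixed polynomials in the entries of $u_1$, and
\eqref{eq.r} shows that
\[
\Big(\pt+\frac\ii\eps L_3\Big)r=-A(\partial)r-\big(\pt+A(\partial)\big)g+\Ord_0(\eps).
\]
Up to $\Ord_0(\eps)$, each $\rho$ is therefore a finite sum of terms $Qy$, where
$Q\in\V_0(0)$ is a matrix of such polynomials and $y$ is one of
\[
\partial_\mu u_1\in\V_0(L_1),\qquad
\partial_\ell r\in\V_0(L_3),\qquad
\partial_\mu u_1\otimes r\in\V_0(L_1\otimes I+I\otimes L_3).
\]
These inclusions follow from Lemma~\ref{lem.slow}, from $r\in\V_1(L_3)$, and from the product
rule. The three matrices have the eigenvalues $\lambda$, $\lambda'$ and $\lambda+\lambda'$,
respectively, and none of these is an eigenvalue of $L_5$. Lemma~\ref{lem.osc} thus gives
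$K_5(Qy)=\Ord_0(\eps)$.
\end{proof}

The one-dimensional Klein--Gordon system is given by
\[
A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
E=\begin{pmatrix}0&-\gamma\\\gamma&0\end{pmatrix},\qquad\gamma\ne0.
\]
Let $\Omega_j=(j^2\kappa^2+\gamma^2)^{1/2}$ and $\omega=\Omega_1$. The eigenvalues of $L_j$ are
$-j\omega\pm\Omega_j$, so the non-resonance conditions of Proposition~\ref{prop.four} amount to
\[
\Omega_3\notin\{\omega,3\omega\},\qquad
\Omega_5\notin\{3\omega,5\omega\},\qquad
\Omega_5\pm\Omega_3\notin\{0,2\omega\}.
\]
We have $\omega<\Omega_3<3\omega$, $\Omega_5<5\omega$, and
$0<\Omega_5-\Omega_3\le2|\kappa|<2\omega<\Omega_5+\Omega_3$. The only remaining condition is
$\Omega_5\ne3\omega$, which means $\gamma^2\ne2\kappa^2$. Hence the conjectured rate holds
whenever $\gamma^2\ne2\kappa^2$ and $p_0,p_1\in W^4$. This covers the experiment in \cite{BJ},
where $\kappa=1.2$, $\gamma=0.7$, and $p$ is a Gaussian. We make no claim about fourth order
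when $\gamma^2=2\kappa^2$.

\end{document}
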